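\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\R{{\mathbf R}}
\newcommand\C{{\mathbf C}}
\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathbf E}}
\newcommand\eps{\varepsilon}
\newcommand\Ba{{\mathbf a}}
\newcommand\Bc{{\mathbf c}}
\newcommand\Be{{\mathbf e}}
\newcommand\Bg{{\mathbf g}}
\newcommand\Bi{{\mathbf i}}
\newcommand\Bs{{\mathbf s}}
\newcommand\Bw{{\mathbf w}}
\newcommand\Bx{{\mathbf x}}
\newcommand\By{{\mathbf y}}
\newcommand\Bz{{\mathbf z}}
\newcommand\CG{{\mathcal G}}
\newcommand\CH{{\mathcal H}}
\newcommand\CL{{\mathcal L}}
\newcommand\CR{{\mathcal R}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{claim}[subsection]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

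\begin{document}

\title[Uniformity of the normal vector]{When is the normal vector of a random hyperplane uniform?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Bx$ be the unit normal of the hyperplane spanned by $n-1$ random vectors in $\R^n$, whose entries are iid copies of a variable $\xi$ with mean zero and variance one. We show that the whole vector $\Bx$ can be coupled with a uniform point of the sphere, up to an exponentially small error and with probability tending to one, if and only if $t^3\P(|\xi|>t)\to0$. For Bernoulli entries and for power tails we find the exact order of the failure probability.

With no assumption beyond finite variance, we obtain the asymptotic size of the largest coordinate, the limit law of the smallest one, and the normality of the inner product with any fixed vector. This sharpens a theorem of Nguyen and Vu and removes its sub-gaussian and symmetry hypotheses.
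\end{abstract}

\maketitle

\section{Introduction}

Call a real random variable $\xi$ {\it normalized} when $\E\xi=0$ and $\E\xi^2=1$. Fix such a variable, and let $A$ be an $(n-1)\times n$ matrix whose entries are iid copies of $\xi$. We are interested in the unit vector $\Bx=(x_1,\dots,x_n)$ orthogonal to the rows of $A$. We choose it uniformly among all such vectors, which typically just means that it gets a random sign. Its coordinates are exchangeable.

Throughout, $n$ is large, $|\cdot|$ is the Euclidean norm, and $c,C$ are positive constants which may depend on the law of $\xi$. We write $X\ll Y$ or $X=O(Y)$ for $|X|\le CY$, and $X\asymp Y$ for $X\ll Y\ll X$. The letters $g$ and $\Bg$ denote a standard gaussian variable and vector.

For gaussian entries, $\Bx$ has the law of a uniform point $\Bs$ of $S^{n-1}$. Nguyen and Vu showed that several features of $\Bs$ survive for other distributions.

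\begin{theorem}[Nguyen--Vu \cite{NV}]\label{thm:NV}
Let $\xi$ be normalized and sub-gaussian.
\begin{itemize}
\item For $m\ge C\log n$ one has $\P(\|\Bx\|_\infty\ge\sqrt{m/n})\le Cn^2e^{-m/C}$.
\item With probability $1-o(1)$, $\|\Bx\|_{\min}:=\min_i|x_i|\ge n^{-3/2}\log^{-C}n$.
\item Any $n^c$ coordinates of $\sqrt n\Bx$ are asymptotically iid standard gaussian.
\item If $\xi$ is symmetric, then $\sqrt n\,\Bx\cdot\Bw\overset d\to g$ for deterministic unit vectors $\Bw$.
\end{itemize}
\end{theorem}

This raises two questions. Is $\Bx$ close to $\Bs$ as a whole, with all $n$ coordinates considered together? And which assumptions on $\xi$ are really needed? We answer both. Since $\Bx$ is discrete when $\xi$ is, the comparison has to allow a small displacement.

\begin{definition}
For $1\le d\le n$ and $r\ge0$, let
$$\Delta_d(r):=\inf\P\Big(\max_{i\le d}|x_i-s_i|>r\Big),$$
where the infimum is over all couplings of $\Bx$ and $\Bs$. We measure the tail of $\xi$ by
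$$\delta_n:=n\,\E\min\Big(\Big|\frac\xi{\sqrt n}\Big|^4,\Big|\frac\xi{\sqrt n}\Big|^{3/2}\Big).$$
\end{definition}

One always has $1/n\ll\delta_n\le\E\xi^2\min(1,\xi^2/n)=o(1)$, and $\delta_n\asymp1/n$ if $\E\xi^4<\infty$.

\begin{theorem}[Main result]\label{thm:main}
Let $\xi$ be any real normalized random variable.
\begin{itemize}
\item (joint distribution of the coordinates) For every $1\le d\le n$,
\begin{equation}\label{eqn:joint}
\Delta_d(e^{-cn})\le C\sqrt d\,\delta_n.
\end{equation}

\item (the whole vector) If
\begin{equation}\label{eqn:third}
\lim_{t\to\infty}t^3\,\P(|\xi|>t)=0,
\end{equation}
then $\Delta_n(e^{-cn})\to0$. If \eqref{eqn:third} fails, then even
\begin{equation}\label{eqn:necessity}
\limsup_{n\to\infty}\Delta_n(n^{-2})>0.
\end{equation}

\item (the largest coordinate) For every $m>0$,
\begin{equation}\label{eqn:tail}
\P\big(\|\Bx\|_\infty\ge\sqrt{m/n}\big)\le Cne^{-m/C},
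\end{equation}
and
\begin{equation}\label{eqn:max}
\sqrt{\frac n{2\log n}}\,\|\Bx\|_\infty\to1\quad\text{in probability}.
\end{equation}
If $\E[\xi^2;|\xi|>t]=o(1/\log t)$ as $t\to\infty$, then for every $s\in\R$
\begin{equation}\label{eqn:gumbel}
\P\big(n\|\Bx\|_\infty^2\le2\log n-\log\log n-\log\pi+2s\big)\to\exp(-e^{-s}).
\end{equation}
This becomes false if $o(1/\log t)$ is replaced by $O(1/\log t)$.

\item (the smallest coordinate) For every $t\ge0$,
\begin{equation}\label{eqn:min}
\P\big(n^{3/2}\|\Bx\|_{\min}>t\big)\to\exp\big(-t\sqrt{2/\pi}\big).
\end{equation}

\item (inner product with a fixed vector) For any deterministic unit vectors $\Bw=\Bw_n$,
\begin{equation}\label{eqn:inner}
\sqrt n\,\Bx\cdot\Bw\overset d\to g.
\end{equation}
\end{itemize}
\end{theorem}

By \cite{DF}, the vector $\sqrt n(s_1,\dots,s_d)$ is within $O(d/n)$ of a standard gaussian vector in total variation. So \eqref{eqn:joint} gives the joint normality of any $d=o(\min(n,\delta_n^{-2}))$ coordinates. Under \eqref{eqn:third} this is the whole range $d=o(n)$ which is valid for $\Bs$ itself. If $\xi$ has a density of bounded variation, the proof shows that $e^{-cn}$ can be replaced by $0$, so that \eqref{eqn:joint} bounds the total variation distance.

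Our next result shows that the rate in \eqref{eqn:joint} is sharp for $d=n$. Its first part covers Bernoulli entries.

\begin{theorem}[Exact rates]\label{thm:rate}
Let $e^{-cn}\le r\le n^{-2}$. If $\E\xi^4$ is finite and different from $3$, then $\Delta_n(r)\asymp n^{-1/2}$. If $\P(|\xi|>t)\asymp t^{-\alpha}$ for large $t$, where $3\le\alpha<4$, then $\Delta_n(r)\asymp n^{(3-\alpha)/2}$.
\end{theorem}

The paper \cite{NV} also treats complex variables $\xi=(\xi_1+\Bi\xi_2)/\sqrt2$, with $\xi_1,\xi_2$ iid, real and normalized. Our comparison extends to them, with $\Bs$ uniform on the unit sphere of $\C^n$.

\begin{theorem}[Complex entries]\label{thm:complex}
For such $\xi$, the bounds \eqref{eqn:joint} and \eqref{eqn:tail} hold with $\delta_n$ replaced by $\E|\xi|^2\min(1,|\xi|^2/n)$. In particular, \eqref{eqn:third} implies $\Delta_n(e^{-cn})\to0$.
\end{theorem}

The remaining assertions of Theorem \ref{thm:main}, including the necessity of \eqref{eqn:third}, are proved here only in the real case.

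\subsection{Related work}
After \cite{NV}, the order statistics of $\Bx$ were studied for sub-gaussian entries by Luh and O'Rourke \cite{LO} and by Lytova and Tikhomirov \cite{LT}. The latter obtained optimal lower bounds for the $k$-th smallest coordinate when $C\log n\le k\le cn$. For eigenvectors of iid matrices with all moments finite, Cipolloni and Landon \cite{CL} proved delocalization of order $\sqrt{\log n/n}$; see Dubova, Yang, Yau and Yin \cite{DYYY} for gaussian fluctuations of the entries. For Wigner matrices, Gumbel laws for the largest entry are due to Bao, Bucht and Schnelli \cite{BBS}, Osman \cite{Os}, and Benigni and Lopatto \cite{BL}. The last paper also gives the joint normality of $n^{1/4-\eps}$ entries for smooth distributions. These results need light tails, and they do not describe the law of the entire vector.

\subsection{The method}
If we rotate all the rows, then $\Bx$ rotates with them. To first order, this is the sum of the effects of rotating one row at a time. Given the other rows, one row acts on $\Bx$ only through its projection onto a plane. Hence the gradient of the density of $\Bx$ is governed by a two-dimensional local limit theorem, and the logarithmic Sobolev inequality converts this information into \eqref{eqn:joint}. The expression of a logarithmic derivative as a conditional expectation is a classical device, going back to Stam \cite{St}.

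Section \ref{section:lemmas} collects the estimates on random kernels that we need, and Section \ref{section:score} computes the gradient. We prove \eqref{eqn:joint} in Section \ref{section:joint} and the lower bounds in Section \ref{section:lower}. Sections \ref{section:max}, \ref{section:min} and \ref{section:inner} deal with the largest coordinate, the smallest coordinate and the inner products. The complex case is in Section \ref{section:complex}.

\section{The lemmas}\label{section:lemmas}

Until Section \ref{section:complex}, $\xi$ is real. We first add a tiny gaussian noise. Let $\tau=e^{-c_0n}$ and
$$M:=\sqrt{1-\tau^2}\,A+\tau A_g,$$
where $A_g$ is an independent standard gaussian matrix. The entries of $M$ are copies of the normalized variable $\zeta=\sqrt{1-\tau^2}\,\xi+\tau g$. Let $\varphi$ be its characteristic function. As $|\zeta|\le\xi_*:=|\xi|+|g|$, the expansions of $\varphi$ at the origin used below are uniform in $\tau$. The constants in Lemmas \ref{lemma:deloc}--\ref{lemma:density} do not depend on $c_0$, provided that it is small, and we take $c_0$ small compared with them. Replacing $\xi$ by $\zeta$ changes $\delta_n$ by at most a constant factor.

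Let $B$ consist of the first $n-2$ rows of $M$, and let $\Ba$ be the last row. Almost surely $V:=\ker B$ is a plane. Let $U$ be an $n\times2$ matrix whose columns form an orthonormal basis of $V$, and let $u_1,\dots,u_n\in\R^2$ be its rows. Thus $|u_j|=|P_V\Be_j|$, where $P_V$ is the orthogonal projection, and $\sum_ju_ju_j^T=I_2$.

Put $\psi=1-|\varphi|^2$ and $\Psi(\theta)=\sum_j\psi(\theta_j)$. There is a constant $t_0\in(0,1]$ such that
\begin{equation}\label{eqn:psi}
\psi(t)\ge t^2/2\quad(|t|\le t_0),\qquad\text{and}\qquad\prod_j|\varphi(\theta_j)|\le e^{-\Psi(\theta)/2}.
\end{equation}
We also have $\psi(t)=\frac12\E|1-e^{\Bi t(\zeta-\zeta')}|^2$, with $\zeta'$ an independent copy of $\zeta$. Hence $\sqrt\Psi$ is even, subadditive and at most $|\theta|$. In particular it is $1$-Lipschitz.

The first lemma adapts the projection argument of \cite{NV} to heavy tails.

\begin{lemma}[Delocalization]\label{lemma:deloc}
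For all $t\ge0$ we have $\P(n|u_1|^2\ge t)\ll e^{-ct}$.
\end{lemma}

\begin{proof}
Let $\Bc_j$ be the columns of $B$. We begin by showing that for a fixed subspace $E$ of dimension $k$,
\begin{equation}\label{eqn:smallball}
\P(|P_E\Bc_1|^2\le ck)\ll e^{-ck}.
\end{equation}
By \eqref{eqn:psi}, $\E\Psi(P_E\Bg)=\sum_j\E\psi(|P_E\Be_j|g)\gg k$. Gaussian concentration for $\sqrt\Psi$ then gives $\Psi(P_E\Bg)\gg k$ with probability $1-O(e^{-ck})$. Therefore
$$\E e^{-|P_E\Bc_1|^2/2}=\E e^{\Bi\Bc_1\cdot P_E\Bg}\le\E e^{-\Psi(P_E\Bg)/2}\ll e^{-ck},$$
and Markov's inequality gives \eqref{eqn:smallball}.

We may assume $C\le t\le n$. Let $m=\lfloor c_1t\rfloor$ with $c_1$ small. Given $|u_1|$, the other $|u_j|^2$ are exchangeable and have sum at most $2$. So with conditional probability at least $1/2$,
\begin{equation}\label{eqn:block}
|u_2|^2+\dots+|u_{m+1}|^2\le8m/n.
\end{equation}
It is thus enough to bound the probability that $n|u_1|^2\ge t$ and \eqref{eqn:block} both hold.

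Condition on the columns with $j>m+1$. Their orthogonal complement $H$ has dimension $m-1$. The vectors $P_H\Bc_j$, $2\le j\le m+1$, are independent, and each has squared length above $Km$ with probability at most $1/K$. If $K$ is a large constant, then with probability $1-e^{-m}$ at most $m/4$ of them are this long. The others form a matrix with squared Hilbert--Schmidt norm at most $Km^2$, which has at most $m/4$ singular values above $2\sqrt{Km}$.

Let $E\subset H$ be the orthogonal complement of the long vectors and of the left singular vectors belonging to these singular values. Then $E$ is independent of $\Bc_1$, $\dim E\ge m/2-1$, and $\|P_E(\Bc_2,\dots,\Bc_{m+1})\|\le2\sqrt{Km}$. The unit vector $\theta=P_V\Be_1/|u_1|$ satisfies $\theta_1=|u_1|$ and $|\theta_j|\le|u_j|$. Applying $P_E$ to $\sum_j\theta_j\Bc_j=0$ and using \eqref{eqn:block}, we get
$$|u_1|^2|P_E\Bc_1|^2\le32Km^2/n.$$
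By \eqref{eqn:smallball}, outside an event of probability $O(e^{-cm})$ this gives $n|u_1|^2\le Cm<t$.
\end{proof}

The second lemma says that $V$ has no arithmetic structure. It is a variant of the bounds on least common denominators in \cite{RV,LTV}. We include a proof by volumes, in which the boxes adapted to the columns are in the spirit of \cite{RT}.

\begin{lemma}[Lack of structure]\label{lemma:lcd}
With probability $1-O(e^{-cn})$, every $\theta\in V$ with $|\theta|\le e^{cn}$ satisfies $\Psi(\theta)\ge c\min(|\theta|^2,n)$.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$. In this proof $C$ does not depend on $\eps$. By Lemma \ref{lemma:deloc} we may assume $\max_j|u_j|\le t_0\eps^2$. Then $\Psi(\theta)\ge|\theta|^2/2$ for $\theta\in V$ with $|\theta|\le\eps^{-2}$.

Suppose that some nonzero $\theta\in V$ with $|\theta|\le e^{\eps^2n/8}$ has $\Psi(\theta)\le\eps^2\min(|\theta|^2,n)$, and take a shortest one. Then $|\theta|>\eps^{-2}$, and by minimality
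$$\int_{-1}^1e^{-\Psi(s\theta)/4}ds\le\frac1{|\theta|}\Big(\int_\R e^{-r^2/8}dr+\int_{|r|>\eps^{-2}}e^{-\eps^2r^2/4}dr\Big)+2e^{-\eps^2n/4}\le\frac C{|\theta|}.$$
So for some $D=2^k\eps^{-2}\le e^{\eps^2n/8}$, $k\ge0$, the plane $V$ meets the deterministic set
$$\Big\{\theta:\ |\theta|\le2D,\quad\Psi(\theta)\le4\eps^2\min(D^2,n),\quad\int_{-1}^1e^{-\Psi(s\theta)/4}ds\le C/D\Big\}.$$
Let $\Omega$ be the $1$-neighborhood of this set.

We first bound the volume of $\Omega$. Put $L=D/\sqrt n$ and $\lambda=\eps^2\min(L^2,1)$. On $\Omega$ we have $|\theta|^2/L^2+\Psi(\theta)/\lambda\le18n$. If $|t-t'|\le t_0$ and $\psi(t),\psi(t')\le v$, then $|t-t'|^2/2\le\psi(t-t')\le4v$. Hence $e^{-\psi/\lambda}$ has integral $O(\sqrt\lambda)$ over every interval of length $t_0$, and
$$\operatorname{vol}\Omega\le e^{18n}\Big(\int_\R e^{-t^2/L^2-\psi(t)/\lambda}dt\Big)^n\le\big(C(1+L)\sqrt\lambda\big)^n\le(C\eps L)^n.$$

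Next, let $\theta'\in\Omega$ be within distance $1$ of a point $\theta$ of the set. For $|s|\le1$ we have $\Psi(s\theta')\ge\Psi(s\theta)/2-1$. Esseen's inequality and \eqref{eqn:psi} give $\sup_v\P(|\Ba\cdot\theta'-v|\le1)\le C/D$. Thus $\E e^{-(\Ba\cdot\theta')^2}\le C/D$, and so
$$\P(|B\theta'|^2\le2n)\le e^{2n}(C/D)^{n-2}.$$

Finally, if $\theta\in V$ lies in the set, consider the box $|\theta'_j-\theta_j|\le(\sqrt n+|\Bc_j|)^{-1}$, $j\le n$. It is contained in $\Omega$. The average of $|B\theta'|^2$ over it is at most $n$, so $|B\theta'|^2\le2n$ on at least half of it. Since $\E\prod_j(\sqrt n+|\Bc_j|)\le(2\sqrt n)^n$, its volume is at least $(e\sqrt n)^{-n}$ outside an event of probability $e^{-n}$. By Markov's inequality and Fubini's theorem, $V$ meets the set with probability at most
$$e^{-n}+2(e\sqrt n)^n(C\eps L)^ne^{2n}(C/D)^{n-2}\le e^{-n}+(C\eps)^nD^2.$$
Choose $\eps$ small and sum over the $O(n)$ values of $D$.
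\end{proof}

Given $V$, let $p$ be the density of
$$Y:=U^T\Ba=\sum_ja_ju_j\in\R^2,$$
and let $p_j$ be the density of $Y-a_ju_j$. For a function $h$ on $\R^2$ write $\hat h(t)=\int e^{\Bi t\cdot z}h(z)dz$ and
$$\|h\|_{k,\beta}:=\sum_{|\alpha|\le k}\int|\partial^\alpha h(z)|(1+|z|)^\beta dz.$$

\begin{lemma}[Smoothness]\label{lemma:density}
There is an event $\CG$, depending only on $V$, with $\P(\CG^c)\ll e^{-cn}$, on which the following holds. If $h$ is the density of a sum $\sum_j\pm a_ju_j$ with at most two terms removed, then
\begin{equation}\label{eqn:decay}
|\hat h(t)|\ll e^{-c|t|^2}+\tau(1+|t|)^{-50}\qquad\text{and}\qquad\|h\|_{10,1}\ll1.
\end{equation}
Moreover, $p\gg1$ on the unit disc.
\end{lemma}

\begin{proof}
Let $\CG$ be the event of Lemma \ref{lemma:lcd}, intersected with $\{\max_j|u_j|\le\eta\}$ for a small constant $\eta\le1/2$. We have both $|\hat h(t)|\le e^{1-\Psi(Ut)/2}$ and $|\hat h(t)|\le e^{-\tau^2|t|^2/4}$. For small $c_0$, the Fourier bound follows from the first inequality when $|t|\le\tau^{-2}$, and from the second otherwise.

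Take a Littlewood--Paley decomposition $h=\sum_{m\ge0}h*k_m$, and let $f=\partial^\alpha(h*k_m)$ with $|\alpha|\le10$. The Fourier bound gives $\|f\|_\infty\ll2^{-38m}$. As $h$ has bounded second moment, $\int|f|(1+|z|)^2\ll2^{10m}$. Splitting at $|z|=2^{11m}$, we obtain $\int|f|(1+|z|)\ll2^{-m}$, which is summable.

By Lindeberg's theorem and dominated convergence, $\hat p\to e^{-|t|^2/2}$ in $L^1$ as $\max_j|u_j|\to0$. So the last assertion holds if $\eta$ is small.
\end{proof}

\begin{lemma}[Removing the noise]\label{lemma:noise}
The normal vectors of $A$ and $M$ can be coupled so that they are within $e^{-cn}$ of each other with probability $1-O(e^{-cn})$.
\end{lemma}

\begin{proof}
The distance from $\Ba$ to the span of the other rows is $|Y|$, and $p$ is bounded on $\CG$. So with probability $1-O(e^{-cn})$, each row of $M$ has distance at least $\sqrt\tau$ from the span of the others, and $\|A_g\|\le n$. The sum of the inverse squares of these distances is the trace of $(MM^T)^{-1}$. Hence the $n-1$ singular values of $M$ are at least $\sqrt{\tau/n}$. A unit vector $\Bx\in\ker A$ has $|M\Bx|\le\tau n$, so it is within $n^{3/2}\sqrt\tau$ of $\ker M$. Pair it with the nearer of the two unit vectors of $\ker M$, breaking ties at random. By symmetry, this vector has a uniformly random sign.
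\end{proof}

It therefore suffices to prove our results for the normal vector of $M$, {\it which we call $\Bx$ from now on}. As $|x_j|\le|u_j|$, Lemmas \ref{lemma:deloc} and \ref{lemma:noise} already give \eqref{eqn:tail}, where only $m\le n$ matters. If $\xi$ has a density of bounded variation, then $A$ and $M/\sqrt{1-\tau^2}$ are within $O(n^2\tau)$ in total variation. This justifies the remark after Theorem \ref{thm:main}.

Our last lemma will replace the symmetry of $\xi$. It rests on an exact negative correlation between two coordinates.

\begin{lemma}[Cancellation in odd sums]\label{lemma:odd}
Let $f$ be an odd Borel function with $|f(t)|\le|t|+|t|^3$. For every $\Bw\in\R^n$,
$$\E\int_0^\infty\Big(\sum_jw_jf(\lambda\sqrt n\,x_j)\Big)^2\frac{d\lambda}{\lambda^2+\lambda^8}\ll|\Bw|^2.$$
In particular, $\E(\Bx\cdot\Bw)^2\ll|\Bw|^2/n$.
\end{lemma}

\begin{proof}
We may assume that $f$ vanishes either outside or inside $[-1,1]$. Take $q=1/2$ in the first case and $q=7/2$ in the second, and set
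$$\Gamma_{ij}=\E\int_0^\infty f(\lambda\sqrt nx_i)f(\lambda\sqrt nx_j)\lambda^{-1-2q}d\lambda.$$
By scaling and Lemma \ref{lemma:deloc}, $|\Gamma_{12}|\le\Gamma_{11}\ll\E|\sqrt nx_1|^{2q}\ll1$. By exchangeability,
$$\Bw^T\Gamma\Bw=(\Gamma_{11}-\Gamma_{12})|\Bw|^2+\Gamma_{12}\Big(\sum_jw_j\Big)^2.$$
So it suffices to show that $\Gamma_{12}\le0$.

Let $\Bc_j$ now be the columns of $M$. Condition on $\Bc_3,\dots,\Bc_n$ and on their unit normal $\Bz\in\R^{n-1}$. For $j=1,2$ put $b_j=\Bz\cdot\Bc_j$, and write $\Bc_j/b_j=\Bz+(\Bc_3,\dots,\Bc_n)v_j$ with $v_j\in\R^{n-2}$. The pairs $(b_j,v_j)$ are conditionally iid, and
\begin{equation}\label{eqn:two}
\Bx=\pm N^{-1}\big(b_1^{-1},-b_2^{-1},v_2-v_1\big),\qquad N^2=b_1^{-2}+b_2^{-2}+|v_1-v_2|^2.
\end{equation}
Rescaling $\lambda$ and using that $f$ is odd, we get
$$\Gamma_{12}=-n^q\int_0^\infty\E\big[N^{-2q}f(\lambda/b_1)f(\lambda/b_2)\big]\lambda^{-1-2q}d\lambda.$$
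Now $N^{-2q}$ is a positive multiple of $\int_0^\infty s^{q-1}e^{-s/b_1^2}e^{-s/b_2^2}e^{-s|v_1-v_2|^2}ds$. The gaussian kernel is positive definite, so the expectation is nonnegative.
\end{proof}

\section{Rotating the rows: the gradient of the density}\label{section:score}

Since $M$ has a density, $\Bx$ has a density $\rho$ with respect to the uniform probability measure $\sigma$ on $S^{n-1}$. In this section we compute $\nabla\rho$.

For $b\in\R^2$ write $T_bh=h(\cdot-b)$ and $D_b=b\cdot\nabla$. For $\omega\in S^1$ put
$$\CR h(\omega):=\int_\R h(s\omega)|s|\,ds.$$
Then $\CR p$ is the density of the line spanned by $Y$, and $\CR p\gg1$ on $\CG$. The operator $\CR$ annihilates odd functions, and
\begin{equation}\label{eqn:radial}
\|\CR h\|_{L^\infty}\ll\|h\|_{2,1},\qquad\|\CR h\|_{L^2}\ll\|h\|_{2,1/2}.
\end{equation}
Indeed, on a unit square $Q$ the supremum of $|h|$ is controlled by its $W^{2,1}(Q)$ norm. If $Q$ is at distance $L$ from the origin, then $\CR1_Q$ has integral $O(1)$ and supremum $O(1+L)$. Summing over a tiling gives \eqref{eqn:radial}.

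Fix a number $\kappa$, to be chosen later. On $\CG$ define
$$h_j:=\E_\zeta[\zeta\,T_{\zeta u_j}p_j]+\kappa D_{u_j}p,\qquad r_j:=-(n-1)\frac{\CR(\nabla h_j)}{\CR p}\Big(\frac Y{|Y|}\Big)\in\R^2.$$
For $\kappa=1$, the function $h_j$ is the error in gaussian integration by parts with respect to $a_j$.

\begin{lemma}\label{lemma:score}
There is a random $n\times n$ matrix $R$, with $R_{ij}=u_i\cdot r_j$ on $\CG$ and $\E[\|R\|_{HS}^2;\CG^c]\ll e^{-cn}$, such that
\begin{equation}\label{eqn:rotation}
\E[X\Bx\cdot\nabla F(\Bx)]=\E\Big[F(\Bx)\sum_{i,j}X_{ij}R_{ij}\Big]
\end{equation}
for all skew-symmetric $X$ and smooth $F$ on $S^{n-1}$. Consequently, with $S:=(R-R^T)\Bx$,
\begin{equation}\label{eqn:stein}
\E[\nabla F(\Bx)-(n-1)F(\Bx)\Bx]=\E[F(\Bx)S].
\end{equation}
In other words, $\rho$ has the weak spherical gradient $\nabla\rho=-\rho\,\E[S|\Bx]$.
\end{lemma}

\begin{proof}
Multiplying each row by $e^{sX}$ replaces $\Bx$ by $e^{sX}\Bx$. If $f$ is the density of a row, then $s\mapsto f(e^{-sX}\Ba)$ is differentiable in $L^1$. Its derivative at $0$ is
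$$-X\Ba\cdot\nabla f(\Ba)=f(\Ba)\sum_{i\ne j}X_{ij}\ell(a_i)a_j,\qquad\ell(\zeta):=\tau^{-1}\E[g|\zeta].$$
By the product rule and the symmetry between the rows, \eqref{eqn:rotation} holds with $R_{ij}=(n-1)\ell(a_i)a_j1_{i\ne j}$. We keep this definition on $\CG^c$. As $\Ba$ is independent of $\CG$,
$$\E[\|R\|_{HS}^2;\CG^c]\le n^4\tau^{-2}\P(\CG^c)\ll e^{-cn}.$$

Now fix $V$ in $\CG$. We have $\Bx=\pm UY^\perp/|Y|$, where $\perp$ is the rotation by $\pi/2$. So $\Bx$ depends on $\Ba$ only through the line spanned by $Y$. The image of the signed density $-X\Ba\cdot\nabla f=-\operatorname{div}(fX\Ba)$ under $\Ba\mapsto Y$ is
$$-\sum_{i,j}X_{ij}D_{u_i}\E_\zeta[\zeta\,T_{\zeta u_j}p_j]=-\sum_{i,j}X_{ij}D_{u_i}h_j,$$
because $\sum_{i,j}X_{ij}D_{u_i}D_{u_j}=0$. Passing to lines by means of $\CR$ gives \eqref{eqn:rotation}.

For the $i$-th coordinate of \eqref{eqn:stein}, apply \eqref{eqn:rotation} to the function $x_jF$ with $X=\Be_i\Be_j^T-\Be_j\Be_i^T$, and sum over $j\ne i$.
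\end{proof}

On $\CG$ we have $\|R\|_{HS}^2=\sum_j|r_j|^2$, and for any $\Bw$
\begin{equation}\label{eqn:wS}
\Bw\cdot S=U^T\Bw\cdot\sum_jx_jr_j-U^T\Bx\cdot\sum_jw_jr_j.
\end{equation}
We give two estimates for the $r_j$. Both use Taylor's formula in the form
\begin{equation}\label{eqn:taylor}
\Big\|T_bh-\sum_{l<k}\frac{(-D_b)^lh}{l!}\Big\|_{m,\beta}\ll|b|^k(1+|b|)^\beta\|h\|_{m+k,\beta}\qquad(k\ge0).
\end{equation}
Let $\eps(s):=\E\xi_*^2\min(1,s\xi_*)$. This function is increasing, bounded, and tends to $0$ with $s$. Also $\eps(s)\gg s$ for $s\le1$.

\begin{lemma}[Pointwise bound]\label{lemma:pointwise}
Take $\kappa=1$, and put $u_*=\max_j|u_j|$. On $\CG$ we have $|r_j|\ll n|u_j|\eps(u_*)$, and hence
$$\Big|\sum_jx_jr_j\Big|\ll n\,\eps(u_*),\qquad|S_i|\ll n|u_i|\,\eps(u_*).$$
In particular, $\E|S|^2\ll n^2$.
\end{lemma}

\begin{proof}
Let $Q_b=T_b-1+D_b$ and $u=u_j$. By \eqref{eqn:taylor} and \eqref{eqn:decay}, $\|Q_bp_j\|_{4,1}\ll\min(|b|,|b|^2)$. Since $\zeta$ is normalized, $p-p_j=\E Q_{\zeta u}p_j$, and so
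\begin{equation}\label{eqn:ppj}
\|p-p_j\|_{4,1}\ll|u|^2.
\end{equation}
Likewise $h_j=\E[\zeta Q_{\zeta u}p_j]+D_u(p-p_j)$, which gives $\|h_j\|_{3,1}\ll|u|\eps(|u|)$. Now use \eqref{eqn:radial}, the Cauchy--Schwarz inequality and \eqref{eqn:wS}.
\end{proof}

The second estimate has to exploit a cancellation of the third moment. Write $\delta=\delta_n$ and $m_k=\E[\zeta^k;|\zeta|\le\sqrt n]$. By the definition of $\delta$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:moments}
\begin{gathered}
m_4\ll n\delta,\qquad\E[|\zeta|^3;|\zeta|\le\sqrt n]\ll\sqrt{n\delta},\qquad|m_1|\ll\delta/\sqrt n,\\
\E\big[|\zeta/\sqrt n|^{3/2};|\zeta|>\sqrt n\big]\ll\delta/n.
\end{gathered}
\end{equation}

\begin{lemma}[Fisher information]\label{lemma:fisher}
We have
$$I(\rho):=\int\frac{|\nabla\rho|^2}\rho\,d\sigma\ll n^2\delta^2.$$
\end{lemma}

\begin{proof}
Take $\kappa=m_2$ and work on $\CG$. Put $\nu_j=1+\sqrt n|u_j|$ and $\bar\nu=\frac1n\sum_i\nu_i^5$. By Lemma \ref{lemma:deloc}, all moments of these quantities are bounded.

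Let $h$ be a density as in Lemma \ref{lemma:density}. We expand by \eqref{eqn:taylor} when $|\zeta|\le\sqrt n$, and use the case $k=0$ of \eqref{eqn:taylor} otherwise. By \eqref{eqn:moments}, in the norm $\|\cdot\|_{5,1/2}$,
\begin{align}
\E T_{\pm\zeta u_i}h&=h+\frac{m_2}2D_{u_i}^2h\mp\frac{m_3}6D_{u_i}^3h+O(\nu_i^5\delta/n),\label{eqn:exp1}\\
\E[\zeta\,T_{\zeta u_j}h]&=-m_2D_{u_j}h+\frac{m_3}2D_{u_j}^2h+O(\nu_j^4\delta/\sqrt n).\label{eqn:exp2}
\end{align}
We pass from $p_j(z)$ to $p_j(-z)$ by changing the signs of the summands one at a time. By \eqref{eqn:exp1}, the odd part of $p_j$ satisfies
$$\|p_j^{\rm odd}\|_{5,1/2}\ll\sum_i\big(|m_3||u_i|^3+\nu_i^5\delta/n\big)\ll\bar\nu\sqrt\delta.$$
By \eqref{eqn:exp2}, \eqref{eqn:ppj} and $\delta\gg1/n$, we have $h_j=\frac{m_3}2D_{u_j}^2p_j+O(\nu_j^4\delta/\sqrt n)$ in the norm $\|\cdot\|_{3,1/2}$. Therefore
$$\|h_j^{\rm odd}\|_{3,1/2}\ll\nu_j^4\bar\nu\,\delta/\sqrt n.$$
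The gradient of the even part of $h_j$ is odd, so $\CR\nabla h_j=\CR\nabla h_j^{\rm odd}$. From \eqref{eqn:radial} and $\CR p\gg1$ we get $\E[|r_j|^2|V]\ll n\delta^2\nu_j^8\bar\nu^2$. Summing over $j$ gives
$$I(\rho)\le\E|S|^2\le4\E\|R\|_{HS}^2\ll n^2\delta^2.\qedhere$$
\end{proof}

\section{Joint distribution of the coordinates: proof of \eqref{eqn:joint}}\label{section:joint}

The logarithmic Sobolev inequality on the sphere (see \cite{BGL}) states that every probability density $f$ satisfies $\int f\log f\,d\sigma\le I(f)/(2(n-1))$. Hence
\begin{equation}\label{eqn:entropy}
\int\rho\log\rho\,d\sigma\ll n\delta^2.
\end{equation}

To treat general $d$, take $\lfloor n/d\rfloor$ disjoint blocks $J$ of $d$ indices. Let $\rho_J$ be the conditional expectation of $\rho$ under $\sigma$, given the coordinates in $J$. We use the subadditivity inequality
\begin{equation}\label{eqn:subadd}
\sum_JI(\rho_J)\le2I(\rho)
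\end{equation}
from the work of Carlen, Lieb and Loss \cite{CLL} and Barthe, Cordero-Erausquin and Maurey \cite{BCM}. Here is the short proof. By heat regularization we may assume that $\rho$ is smooth and positive. Put $F_J=\log\rho_J$. Both the Laplacian of $F_J$ and $|\nabla F_J|^2$ depend only on the coordinates in $J$, so
$$I(\rho_J)=\int\nabla\rho\cdot\nabla F_J\,d\sigma=\int\rho|\nabla F_J|^2d\sigma.$$
Next, $|\nabla F|^2=\sum_{i<j}(x_j\partial_iF-x_i\partial_jF)^2$, and each of these operators annihilates all but at most two of the $F_J$. Thus $|\sum_J\nabla F_J|^2\le2\sum_J|\nabla F_J|^2$. The Cauchy--Schwarz inequality now gives \eqref{eqn:subadd}.

By exchangeability, $I(\rho_J)\ll nd\delta^2$, and so $\rho_J$ has entropy $O(d\delta^2)$. By Pinsker's inequality, $(x_1,\dots,x_d)$ and $(s_1,\dots,s_d)$ are within $O(\sqrt d\,\delta)$ in total variation. Together with Lemma \ref{lemma:noise}, this proves \eqref{eqn:joint}.

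Finally,
$$\sqrt n\,\delta_n=\int_0^\infty n^{3/2}\,\P(|\xi|>s\sqrt n)\,d\min(s^4,s^{3/2}).$$
Under \eqref{eqn:third} the integrand tends to $0$ and is $O(s^{-3})$, which is integrable. So $\sqrt n\,\delta_n\to0$, and $\Delta_n(e^{-cn})\to0$.

\section{Lower bounds: proof of \eqref{eqn:necessity} and Theorem \ref{thm:rate}}\label{section:lower}

We distinguish $\Bx$ from $\Bs$ by the statistic
$$W(\Bx):=\frac1{n(n-1)}\sum_{i\ne j}G(x_i,x_j),\qquad G(r\cos\alpha,r\sin\alpha):=\cos4\alpha.$$
Clearly $\E W(\Bs)=0$. Put $\tilde\delta_n=n\E\min(\xi^4/n^2,1)$.

\begin{claim}\label{claim:bias}
We have $|\E W(\Bx)|\gg\delta_n$ in each of the following cases:
\begin{enumerate}
\item $\E\xi^4$ is finite and different from $3$;
\item $n$ runs through a sequence along which $\delta_n\ll\tilde\delta_n$ and $n\delta_n\to\infty$.
\end{enumerate}
\end{claim}

\begin{claim}\label{claim:test}
Along any sequence on which $|\E W(\Bx)|\gg\delta_n$, we have $\Delta_n(n^{-2})\gg\min(1,\sqrt n\,\delta_n)$.
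\end{claim}

Let us first deduce the theorems. Theorem \ref{thm:rate} follows from the claims and \eqref{eqn:joint}, since for power tails $\delta_n\asymp\tilde\delta_n\asymp n^{1-\alpha/2}$.

Suppose now that \eqref{eqn:third} fails, and put $q_n=n\P(|\xi|>\sqrt n)$. Then $q_n\to0$, but $\sqrt k\,q_k\ge c$ for infinitely many $k$. For each such $k$, choose $n\ge k$ which maximizes $q_n$. Then $\tilde\delta_n\ge q_n\gg n^{-1/2}$, and $\P(|\xi|>t)\le2q_n/t^2$ for all $t\ge\sqrt n$. The latter bound shows that the values $|\xi|>\sqrt n$ contribute $O(q_n)$ to $\delta_n$. Hence $\delta_n\asymp\tilde\delta_n\gg n^{-1/2}$ along this sequence, and the claims give \eqref{eqn:necessity}.

\begin{proof}[Proof of Claim \ref{claim:bias}]
By \eqref{eqn:two}, $\E W(\Bx)=\E G(b_1,b_2)$. Define
$$\CL\Phi:=\frac2\pi\int_0^\infty\int_0^{2\pi}\Phi(r\cos\alpha,r\sin\alpha)\cos4\alpha\,d\alpha\,\frac{dr}r.$$
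The Bessel integral $\int_0^\infty J_4(r)\,dr/r=1/4$ converges absolutely. It follows that $\E G(Z)=\CL\Phi$ for any almost surely nonzero random vector $Z\in\R^2$ with characteristic function $\Phi$. The functional $\CL$ vanishes on odd functions, and on products of radial functions with polynomials of degree at most two.

Given $\Bz$, the characteristic function of $(b_1,b_2)$ is $\Phi(t)=\prod_i\varphi(t_1z_i)\varphi(t_2z_i)$. The vector $\Bz$ is itself a normal vector, in dimension $n-1$, so Section \ref{section:lemmas} applies to it. Outside an event of probability $O(n^{-10})$, which we discard, $\|\Bz\|_\infty\le n^{-1/2}\log n$ and $\Phi$ obeys the Fourier bound in \eqref{eqn:decay}. So we may restrict to $|t|\le\log n$. There
$$\Phi(t)=e^{-m_2|t|^2/2+\Lambda(t_1)+\Lambda(t_2)},\qquad\Lambda(\lambda):=\sum_i\Big(\log\varphi(\lambda z_i)+\frac{m_2}2\lambda^2z_i^2\Big)=o(\lambda^2).$$
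For small $\theta$ we have $\log\varphi(\theta)=\varphi(\theta)-1+O(\theta^4)$. Splitting at $|\zeta|=\sqrt n$ and using \eqref{eqn:moments}, we find, with $s=\sqrt n\,\theta$,
$$\Big|\Re\log\varphi(\theta)+\frac{m_2}2\theta^2\Big|\ll\frac\delta n(|s|+s^4),\qquad|\Im\log\varphi(\theta)|\ll\frac{\sqrt\delta}n(|s|+|s|^3).$$
The first bound gives $|\Re\Lambda(\lambda)|\ll\delta(|\lambda|+\lambda^4n\sum_iz_i^4)$. As $\Im\log\varphi$ is odd, the second bound allows us to apply Lemma \ref{lemma:odd} to $\Im\Lambda$. Altogether,
$$\E\int_0^{\log n}|\Lambda(\lambda)|^2e^{-\lambda^2/4}\frac{d\lambda}\lambda\ll\delta^2+\frac\delta n\ll\delta^2.$$
Linearizing $\Phi$ in $\Lambda$ produces an error $O(e^{-|t|^2/4}(|\Lambda(t_1)|^2+|\Lambda(t_2)|^2))$. Since $\int|t|^{-2}dt_2=\pi/|t_1|$, we conclude that
\begin{equation}\label{eqn:bias}
\E W(\Bx)=2\,\E\,\CL\big(e^{-m_2|t|^2/2}\Re\Lambda(t_1)1_{|t|\le\log n}\big)+O(\delta^2).
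\end{equation}

In case (1) we have $\delta\asymp1/n$ and
$$\Re\Lambda(\lambda)=\frac{m_2-1}2\lambda^2+\frac{\E\xi^4-3+o(1)}{24}\lambda^4\sum_iz_i^4.$$
The claim follows, because $\CL(e^{-|t|^2/2}t_1^4)>0$ and $\sum_iz_i^4\ge1/n$.

In case (2), replace $\log\varphi$ by $\varphi-1$ in \eqref{eqn:bias}, and then remove the cutoffs. This costs $O(1/n)$. With $\zeta$ independent of $\Bz$, we obtain
$$\E W(\Bx)=2\sum_i\E K(\zeta z_i/\sqrt{m_2})+O(\delta^2+1/n),$$
where
$$K(a):=\CL(e^{-|t|^2/2}\cos at_1)=\E G(\Bg+a\Be_1)=e^{-a^2/2}\int_0^\infty e^{-r^2/2}I_4(ar)\,r\,dr$$
and $I_4$ is the modified Bessel function. The function $K$ is continuous and positive for $a\ne0$. It has order $a^4$ near $0$ and tends to $1$ at infinity. Thus $K(a)\asymp\min(a^4,1)$. By Lemma \ref{lemma:deloc} and the Paley--Zygmund inequality, $\P(2\sqrt n|z_i|\ge1)\gg1$. So the sum is $\gg\tilde\delta_n\gg\delta$, while the error is $o(\delta)$.
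\end{proof}

\begin{proof}[Proof of Claim \ref{claim:test}]
Writing $\Bs=\Bg/|\Bg|$, we see that $W(\Bs)$ is a centered $U$-statistic of iid variables with a bounded kernel. By Hoeffding's inequality \cite{Ho}, $\P(|W(\Bs)|>t)\le2e^{-cnt^2}$.

Let $L$ be a large constant. Let $W'$ be $W$ truncated at the levels $\pm L^2(\delta+n^{-1/2})$, and put $h=W-W'$. For $\lambda=\pm Ln\delta$, the variational formula for entropy and \eqref{eqn:entropy} give
\begin{align*}
\lambda\big(\E h(\Bx)-\E h(\Bs)\big)&\le Cn\delta^2+\log\E e^{\lambda h(\Bs)}-\lambda\E h(\Bs)\\
&\le Cn\delta^2+\lambda^2\E\big[h(\Bs)^2e^{|\lambda h(\Bs)|}\big].
\end{align*}
Where $h\ne0$ we have $nW^2\ge L^4$ and $|\lambda h|\le nW^2/L$. So the last expectation is $O(e^{-cL^4}/n)$, and $|\E h(\Bx)-\E h(\Bs)|\ll\delta/L$. For large $L$ it follows that $|\E W'(\Bx)-\E W'(\Bs)|\gg\delta$.

On the other hand, $|G(a)-G(b)|\ll|a-b|/|b|$ and $\E(s_1^2+s_2^2)^{-1/2}\ll\sqrt n$. Hence every coupling satisfies
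$$|\E W'(\Bx)-\E W'(\Bs)|\ll(\delta+n^{-1/2})\,\P(\|\Bx-\Bs\|_\infty>2n^{-2})+n^{-3/2}.$$
As $\delta\gg1/n$, this probability is $\gg\min(1,\sqrt n\,\delta)$. Lemma \ref{lemma:noise} transfers the bound to the normal vector of $A$.
\end{proof}

\section{The largest coordinate: proof of \eqref{eqn:max} and \eqref{eqn:gumbel}}\label{section:max}

Let $\By=\chi\Bx$, where $\chi$ is the length of an independent standard gaussian vector in $\R^n$. As $\chi^2-n$ is of order $\sqrt n$, it suffices to study the extreme coordinates of $\By$. The density of $\By$ with respect to the standard gaussian measure is $\tilde\rho(\By)=\rho(\By/|\By|)$. By Lemma \ref{lemma:score},
\begin{equation}\label{eqn:lift}
\partial_i\tilde\rho=-\tilde\rho\,\E[S_i/\chi\,|\,\By].
\end{equation}
Let $\gamma$ be the law of $g$. Let $\pi_i=f_i\,d\gamma$ be the conditional law of $y_i$ given all the other coordinates. For any Borel set $J\subset\R$,
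\begin{equation}\label{eqn:telescope}
\P(y_1,\dots,y_i\notin J)=\E\big[1-\pi_i(J);\ y_1,\dots,y_{i-1}\notin J\big].
\end{equation}

\subsection{The limit theorems}
Put $\eps_n=\eps(n^{-1/4})$ and $L=C_1\sqrt{\log n}$. By Lemma \ref{lemma:deloc} we can choose $C_1\ge3$ so that $\P(|y_i|>L)\ll n^{-6}$. Take $\kappa=1$. Consider the event that $\CG$ holds, $u_*\le C_2\sqrt{\log n/n}$ and $\chi\ge\sqrt n/2$. On it, Lemma \ref{lemma:pointwise} gives $|S_i|/\chi\le\eta$ for a number $\eta\ll\eps_n\sqrt{\log n}$. On its complement we use $\E|S|^2\ll n^2$ and the Cauchy--Schwarz inequality. If $C_2$ is large, \eqref{eqn:lift} yields
$$|\partial_i\tilde\rho|\le(\eta+Z_i)\tilde\rho,\qquad Z_i=Z_i(\By)\ge0,\qquad\E Z_i\le n^{-C_1^2-5}.$$
By Markov's inequality, with probability $1-O(n^{-3})$ the other coordinates are such that
$$\pi_i(|t|>L)\le n^{-3}\qquad\text{and}\qquad\int_{-L}^LZ_if_i\,dt\le n^{-1}.$$
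In that case Gronwall's inequality gives $f_i(t)\le e^{2\eta L}(f_i(t')+n^{-1})$ for all $t,t'\in[-L,L]$. We average over either variable with respect to $\gamma$, noting that $\eta L=o(\log n)$. This shows that $f_i=\exp(O(\eps_n\log n)+o(1))$ on $[-L,L]$. Hence, uniformly for $0\le v\le\sqrt{3\log n}$,
$$\pi_i(|t|>v)=\P(|g|>v)\exp\big(O(\eps_n\log n)+o(1)\big).$$
Iterating \eqref{eqn:telescope}, we obtain
$$\P(\|\By\|_\infty\le v)=\Big(1-\P(|g|>v)e^{O(\eps_n\log n)+o(1)}\Big)^n+O(n^{-2}).$$
Since $\eps_n\to0$, the choice $v^2=(2\pm a)\log n$, with $a>0$ small and fixed, proves \eqref{eqn:max}.

Under the additional tail hypothesis, $\eps_n\ll n^{-1/8}+\E[\xi_*^2;\xi_*>n^{-1/8}n^{1/4}]=o(1/\log n)$. For $v^2=2\log n-\log\log n-\log\pi+2s$ we have $n\P(|g|>v)\to e^{-s}$. This proves \eqref{eqn:gumbel}.

\subsection{The tail hypothesis is sharp}
Let $K$ be a large constant, let $n_1$ be much larger, and put $n_{k+1}=n_k^{10}$ and $q_k=K/\log n_k$. Let $\xi$ be symmetric, with $|\xi|=20\sqrt{n_k}$ with probability $q_k/n_k$ for each $k$. Otherwise let $|\xi|$ be a constant, chosen so that $\E\xi^2=1$. Then $\E[\xi^2;|\xi|>t]=O(1/\log t)$. We show that \eqref{eqn:gumbel} fails along $n=n_k$. Write $q=q_k$.

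Call an entry of $A$ heavy if its modulus is at least $20\sqrt n$, and call a row heavy if it contains such an entry. With probability $1-o(1)$ there are $H=(1+o(1))qn$ heavy rows. Condition on their positions and on the corresponding rows of $M$. Let $E$ be the orthogonal complement of these rows.

We first check that $\Bx$ is nearly uniform on the unit sphere of $E$. The remaining rows have iid centered entries of variance $1-o(1)$, bounded by $O(n^{1/20})$ before smoothing. So the quantity $\delta_n$ of their law is $O(n^{-9/10})$. Their characteristic function differs from $\varphi$ by $o(1/n)$, which changes $\Psi$ by $o(1)$. Thus Lemma \ref{lemma:density} holds for this law on $\CG$.

Now repeat the proofs of Lemmas \ref{lemma:score} and \ref{lemma:fisher} with those $X$ which vanish on $E^\perp$. These rotations fix the heavy rows, so only the other rows contribute. The plane $V$ associated with a row is independent of that row, so its law is unaffected by the requirement that the row is not heavy. It follows that the conditional law of $\Bx$ has expected Fisher information $O(n^{1/5})$ on the sphere of $E$. As in Section \ref{section:joint}, $\Bx$ is within $o(1)$ of $P_E\Bg/|P_E\Bg|$ in total variation.

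Put $d_j=1-|P_E\Be_j|^2$, so that $\sum_jd_j=H$. With probability $1-o(1)$, all but $o(H)$ heavy rows have the following properties. The row has a single heavy entry, this entry has modulus $20\sqrt n$ and is the only heavy one in its column, and the rest of the row has squared length at most $2n$. The column $j$ of such an entry has $d_j\ge400/402-o(1)$. So the sum of $d_j$ over the other columns is at most $qn/100$. Hence $d_j\le q/10$ for at least $(0.9-o(1))n$ indices.

Let $j$ be the index at which $|g_j|$ is largest. It is uniform and independent of $E$. The coordinate $(P_E\Bg)_j$ equals $(1-d_j)g_j$ plus a term which is symmetric given $E$, $g_j$ and all the $|g_i|$. Also $|P_E\Bg|^2=n(1-q+o(q))$ with probability $1-o(1)$. So with probability at least $1/3$,
$$\frac{n\|P_E\Bg\|_\infty^2}{|P_E\Bg|^2}\ge\Big(1+\frac q2\Big)\|\Bg\|_\infty^2\ge\|\Bg\|_\infty^2+\frac K2.$$
The variable $\|\Bg\|_\infty^2$ obeys the limit law in \eqref{eqn:gumbel}. For large $K$, the same law therefore cannot hold for $n\|\Bx\|_\infty^2$.

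\section{The smallest coordinate: proof of \eqref{eqn:min}}\label{section:min}

We keep the notation of Section \ref{section:max}. Let $h=\sqrt{f_i}$ and $D^2=\int(h')^2d\gamma$. By exchangeability and Lemma \ref{lemma:fisher},
$$4\E D^2=\frac1nI(\rho)\,\E\chi^{-2}\ll\delta^2.$$
As $\int h^2d\gamma=1$, the gaussian Poincar\'e inequality gives $\|h-1\|_{L^2(\gamma)}\ll D$. The one-dimensional Sobolev inequality then gives $\sup_{[-1,1]}|h-1|\ll D$. So $\E\sup_{[-1,1]}|f_i-1|\ll\E(D+D^2)\ll\delta$.

For $J=[-t/n,t/n]$ it follows that $\E|\pi_i(J)-\gamma(J)|\ll t\delta/n$. By \eqref{eqn:telescope},
$$\P(n\|\By\|_{\min}>t)=(1-\gamma(J))^n+O(t\delta)\to\exp\big(-t\sqrt{2/\pi}\big),$$
which proves \eqref{eqn:min}.

\section{Inner products: proof of \eqref{eqn:inner}}\label{section:inner}

Let $Z=\sqrt n\,\Bx\cdot\Bw$. This variable is symmetric, and $\E Z^2\ll1$ by Lemma \ref{lemma:odd}. Take $\kappa=1$. We will show that, uniformly for bounded $s$,
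\begin{equation}\label{eqn:goal}
\E[\sin(sZ)\,\Bw\cdot S]=o(\sqrt n).
\end{equation}
Granting this, apply \eqref{eqn:stein} to $F=\sin(sZ)$ and take the inner product with $\Bw/\sqrt n$. The function $\phi(s)=\E\cos(sZ)$ then satisfies $\phi'(s)+s\phi(s)=o(1)$. Hence $\phi(s)\to e^{-s^2/2}$, as required.

Let $\CH=\CG\cap\{u_*\le n^{-1/2}\log n\}$. Its complement contributes $o(1)$ to \eqref{eqn:goal}. On $\CG$, the conditional density of $\Bx$ on the unit circle of $V$ is bounded below. So for every nonnegative function $Q$,
\begin{equation}\label{eqn:circle}
\E\Big[\int_{S^1}Q(U\omega)\,d\omega;\ \CG\Big]\ll\E Q(\Bx).
\end{equation}
In particular, $\E[|U^T\Bw|^2;\CG]\ll1/n$. By Lemma \ref{lemma:pointwise}, the first term of \eqref{eqn:wS} contributes $o(\sqrt n)$.

For the second term, fix $V$ in $\CH$ and put
$$h=\sum_jw_jh_j,\qquad N(z)=\sin\Big(s\sqrt n\,U^T\Bw\cdot\frac{z^\perp}{|z|}\Big)\frac{z^\perp}{|z|}.$$
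The vector field $N$ is even and homogeneous of degree $0$. By the definition of $r_j$,
$$\E\Big[\sin(sZ)\,U^T\Bx\cdot\sum_jw_jr_j\,\Big|\,V\Big]=-(n-1)\int N\cdot\nabla h=(n-1)\int h\operatorname{div}N.$$
Here $\operatorname{div}N=k(z/|z|)/|z|$, where $k$ is smooth, odd and $O(1+\sqrt n|U^T\Bw|)$. In the plane, the Fourier transform of $e^{\Bi m\arg z}/|z|$ is $2\pi\Bi^{|m|}e^{\Bi m\arg t}/|t|$; see \cite[Chapter IV]{SW}. So the transform of $\operatorname{div}N$ is $2\pi\tilde k(t/|t|)/|t|$, where $\tilde k$ is odd and has the same $L^2$ norm as $k$. Only the odd part $\Bi\Im\hat h$ of $\hat h$ pairs with it. By Parseval's identity,
\begin{equation}\label{eqn:parseval}
\Big|\int h\operatorname{div}N\Big|\ll(1+\sqrt n|U^T\Bw|)\int_0^\infty\|\Im\hat h(\lambda\,\cdot)\|_{L^2(S^1)}\,d\lambda.
\end{equation}

With $\theta=Ut$ we have $\hat h_j(t)=-\Bi(\varphi'(\theta_j)+\theta_j\varphi(\theta_j))\hat p_j(t)$. By \eqref{eqn:decay}, the range $|t|>\log n$ contributes $O(n^{-10})$ to \eqref{eqn:parseval}. Near the origin write
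$$\log\varphi(v)+v^2/2=a(v)+\Bi b(v).$$
Then $a'$ and $b$ are odd, $a'(v)$ and $b'(v)$ are $o(v)$, and $b(v)=o(v^2)$. For $|t|\le\log n$ we have $\max_j|\theta_j|\le n^{-1/2}\log^2n$, and
$$\hat h(t)=-\Bi\,\hat p(t)\sum_jw_j\big(a'(\theta_j)+\Bi b'(\theta_j)\big).$$
In this range $|\hat p(t)|\le e^{-|t|^2/4}$, and $\sum_jb(\theta_j)$ is an argument of $\hat p(t)$. Also $|\sum_jw_jb'(\theta_j)|\le|t|$. Therefore
$$|\Im\hat h(t)|\le e^{-|t|^2/4}\Big(\Big|\sum_jw_ja'(\theta_j)\Big|+|t|\Big|\sum_jb(\theta_j)\Big|\Big).$$

We apply \eqref{eqn:circle} and Lemma \ref{lemma:odd} to both sums. The odd functions are $\sqrt n\,a'(v/\sqrt n)$ and $n\,b(v/\sqrt n)$, cut off at $|v|=\log^2n$. Each is $o(1)(|v|+|v|^3)$. The weight vectors are $\Bw$ and $(1,\dots,1)$. We get
$$\E\Big[\int_0^{\log n}e^{\lambda^2/4}\|\Im\hat h(\lambda\,\cdot)\|^2_{L^2(S^1)}\,d\lambda;\ \CH\Big]=o(1/n).$$
By the Cauchy--Schwarz inequality, the expectation of \eqref{eqn:parseval} over $\CH$ is $o(n^{-1/2})$. This proves \eqref{eqn:goal} and completes the proof of Theorem \ref{thm:main}.

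\section{Complex entries: proof of Theorem \ref{thm:complex}}\label{section:complex}

Multiply the matrix by $\sqrt2$ and identify $\C^n$ with $\R^{2n}$. Each row then has $2n$ iid normalized real coordinates, which we smooth as before. Orthogonality is Hermitian, and $\Psi$ is summed over the real coordinates. The complex plane $V$ has real dimension four, so $U$ is $2n\times4$ and $u_j,Y\in\R^4$. We list the changes to Sections \ref{section:lemmas}--\ref{section:joint}.

The proof of Lemma \ref{lemma:deloc} is the same, with complex subspaces $H$ and $E$. In Lemma \ref{lemma:lcd}, the variable $s$ ranges over the unit disc of $\C$, and the integral is at most $C/D^2$. Esseen's inequality in the plane then gives $\P(|B\theta'|^2\le2n)\le C^nD^{-2(n-2)}$. The set $\Omega$ has volume at most $(C\eps L)^{2n}$, and the box becomes a polydisc of volume at least $(C\sqrt n)^{-2n}$. The final bound is $e^{-n}+(C\eps)^{2n}D^4$. In Lemma \ref{lemma:density}, replacing $50$ by a larger exponent gives $\|h\|_{12,1}\ll1$ on $\R^4$. In Lemma \ref{lemma:noise} we choose the nearest phase in place of the nearer sign. This proves \eqref{eqn:tail}.

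Given $V$, the vector $\Bx$ depends on the last row only through the complex line spanned by $Y$. Accordingly, we let $\CR h(\omega)$ be a suitable constant times $\int_\C h(s\omega)|s|^2ds$, so that $\CR p$ is the density of this line. This operator still annihilates odd functions. For a unit cube $Q$ at distance $L$ from the origin, $\CR1_Q$ has integral $O(1)$ and supremum $O((1+L)^2)$. Hence $\|\CR h\|_{L^2}\ll\|h\|_{4,1}$.

The identity \eqref{eqn:rotation} holds, with the same proof, for skew-Hermitian $X$ viewed as real skew-symmetric matrices. Every unit tangent vector at $\Bx$ is of the form $X\Bx$ for such an $X$ with $\|X\|_{HS}\ll1$. Summing over an orthonormal basis of these matrices gives $I(\rho)\ll\E\|R\|_{HS}^2$.

Finally, we run the proof of Lemma \ref{lemma:fisher} with two more derivatives and with weight $\beta=1$ in place of $1/2$. This requires the exponent $2$ instead of $3/2$ in \eqref{eqn:moments}, which is what the new definition of $\delta_n$ provides. Thus $I(\rho)\ll n^2\delta_n^2$, and Section \ref{section:joint} applies with blocks of $2d$ real coordinates. Since $s^{-3}$ is integrable against $d\min(s^4,s^2)$, condition \eqref{eqn:third} again implies $\sqrt n\,\delta_n\to0$. \qed

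\begin{thebibliography}{99}

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, {\it Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BBS} Z.~Bao, T.~Bucht and K.~Schnelli, {\it Order statistics for edge eigenvectors of Wigner matrices}, arXiv:2606.17425.

\bibitem{BCM} F.~Barthe, D.~Cordero-Erausquin and B.~Maurey, {\it Entropy of spherical marginals and related inequalities}, J. Math. Pures Appl. 86 (2006).

\bibitem{BL} L.~Benigni and P.~Lopatto, {\it Quantitative eigenvector universality for generalized Wigner matrices}, arXiv:2606.06419.

\bibitem{CLL} E.~Carlen, E.~Lieb and M.~Loss, {\it A sharp analog of Young's inequality on $S^N$ and related entropy inequalities}, J. Geom. Anal. 14 (2004).

\bibitem{CL} G.~Cipolloni and B.~Landon, {\it Optimal delocalization for non-Hermitian eigenvectors}, arXiv:2509.15189.

\bibitem{DF} P.~Diaconis and D.~Freedman, {\it A dozen de Finetti-style results in search of a theory}, Ann. Inst. H. Poincar\'e Probab. Statist. 23 (1987).

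\bibitem{DYYY} S.~Dubova, K.~Yang, H.-T.~Yau and J.~Yin, {\it Gaussian statistics for left and right eigenvectors of complex non-Hermitian matrices}, arXiv preprint, 2024.

\bibitem{Ho} W.~Hoeffding, {\it Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963).

\bibitem{LTV} G.~Livshyts, K.~Tikhomirov and R.~Vershynin, {\it The smallest singular value of inhomogeneous square random matrices}, Ann. Probab. 49 (2021).

\bibitem{LO} K.~Luh and S.~O'Rourke, {\it Eigenvector delocalization for non-Hermitian random matrices and applications}, arXiv:1810.00489.

\bibitem{LT} A.~Lytova and K.~Tikhomirov, {\it On delocalization of eigenvectors of random non-Hermitian matrices}, arXiv:1810.01590.

\bibitem{NV} H.~H.~Nguyen and V.~H.~Vu, {\it Normal vector of a random hyperplane}, arXiv:1604.04897.

\bibitem{Os} M.~Osman, {\it Precise delocalisation and Gumbel laws for eigenvectors of Wigner matrices}, arXiv:2609.11630.

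\bibitem{RT} E.~Rebrova and K.~Tikhomirov, {\it Coverings of random ellipsoids, and invertibility of matrices with i.i.d. heavy-tailed entries}, Israel J. Math. 227 (2018).

\bibitem{RV} M.~Rudelson and R.~Vershynin, {\it The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math. 218 (2008).

\bibitem{St} A.~J.~Stam, {\it Some inequalities satisfied by the quantities of information of Fisher and Shannon}, Information and Control 2 (1959).

\bibitem{SW} E.~M.~Stein and G.~Weiss, {\it Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
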